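\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{reprank}{Theorem \ref*{thm:rank}}
\newtheorem*{repmain}{Theorem \ref*{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\PCL}{\mathcal{PCL}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
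\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crk}{crk}

\title{\bf A Short Proof of the Conormal Rank Characterization of Chow--Lam Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pratt showed that a hypersurface of conormal rank $k<\ell$ in $\Gr(\ell,n)$ is the Chow--Lam discriminant of an associated subvariety of $\Gr(k,n)$, provided that this subvariety has suitable dimension. We give a short proof from a trace identity and generic smoothness, with no symplectic geometry. We also show that the dimension hypothesis always holds. The same lemma yields Pratt's rank bound for principal Chow--Lam loci and her recovery of a variety from its discriminant.
\end{abstract}

\section{Introduction}

A cotangent vector to a complex Grassmannian at a subspace $W\subset\bC^n$ is a linear map $\bC^n/W\to W$. Equivalently, it is an $n\times n$ matrix $A$ with
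\[
\im A\subset W\subset\ker A .
\]
We use the matrix form throughout. If $W$ is a regular point of a subvariety $\cY$ and $A$ annihilates $T_W\cY$, we say that $A$ is \emph{conormal to $\cY$ at $W$}.

\begin{definition}[\cite{Pratt}]\label{def:rank}
The \emph{conormal rank} $\crk\cY$ of an irreducible variety $\cY\subset\Gr(\ell,n)$ is the largest rank of a matrix conormal to $\cY$ at a regular point. When $\crk\cY=k\geq1$, we write
\[
\cV_\cY:=\overline{\{\im A \ :\ \rk A=k,\ A\text{ is conormal to $\cY$ at a regular point}\}}\ \subset\ \Gr(k,n).
\]
\end{definition}

Gelfand, Kapranov and Zelevinsky proved that the hypersurfaces of conormal rank one are exactly the associated hypersurfaces of projective varieties, a class which includes Chow hypersurfaces \cite[Theorem 4.3.14]{gkz}. Their argument uses Lagrangian varieties. Kohn gave a more direct proof by the Cayley trick \cite{Kohn}, and Kohn and Mathews extended the result to any codimension \cite{KohnMathews}.

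In higher rank, the projective variety is replaced by a subvariety of $\Gr(k,n)$, and there are two analogues of the associated hypersurface. The first is due to Pratt and Sturmfels \cite{ChowLam}; see \cite{LLZ} for recent formulas in the case of positroid varieties. The second is due to Pratt \cite{Pratt}, whose terminology we follow.

\begin{definition}\label{def:loci}
Let $1\leq k<\ell<n$, let $\cV\subset\Gr(k,n)$ be irreducible, and define the integer $i$ by $\dim\cV=k(n-\ell)-1+i$.
\begin{enumerate}
\item[(i)] The \emph{principal Chow--Lam locus} $\PCL^i_\cV$ is the closure of the set of $Q\in\Gr(\ell,n)$ for which $\Gr(k,Q)$ meets $\cV$ non-transversely at some point of $\cV_{\rm reg}$.
\item[(ii)] Let $I_\cV$ be the variety of triples $(L,A,Q)$ in which $L\in\cV_{\rm reg}$, the matrix $A$ has rank $k$ and is conormal to $\cV$ at $L$, and $Q\in\Gr(\ell,n)$ satisfies $L\subset Q\subset\ker A$. Let $\CL^i_\cV$ be the closure of the image of $I_\cV$ in $\Gr(\ell,n)$. When $\CL^i_\cV$ is a hypersurface, it (or its equation) is the \emph{Chow--Lam discriminant} of $\cV$.
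\end{enumerate}
\end{definition}

In \cite{Pratt} these loci are defined only for $0\leq i\leq k(\ell-k)$, and both $\CL^i_\cV$ and $\cV_\cY$ are described in the language of bundles. Remark \ref{rmk:dictionary} checks that the definitions agree.

\begin{example}[A hypersurface in $\Gr(3,5)$]
Write points of $\Gr(3,5)$ and $\Gr(2,5)$ as row spans of
\[
\begin{bmatrix}r_1\\ r_2\\ r_3\end{bmatrix}
=\begin{bmatrix}1&0&0&a&b\\0&1&0&c&d\\0&0&1&g&h\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}1&0&x&y&z\\0&1&u&v&w\end{bmatrix}.
\]
Let $\cH$ be the closure of the zero set of $f=a+d+g^2$. The covector $df$ sends $e_4\mapsto r_1+2gr_3$ and $e_5\mapsto r_2$, so $\crk\cH=2$. Its images sweep out the fourfold $\cV_\cH$ with equations $u=0$ and $x^2=4(y+w)$. In the other direction, the span of $r_1+sr_3$ and $r_2+tr_3$ lies on $\cV_\cH$ exactly when $t=0$ and $s^2-4gs-4(a+d)=0$. The discriminant of this quadratic is $16f$, which returns $\cH$.
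\end{example}

We give new proofs of the two main results of \cite{Pratt}, which are Theorems 1.5 and 1.6 there. The first bounds the conormal rank.

\begin{theorem}\label{thm:rank}
Let $\cV\subset\Gr(k,n)$ be irreducible, with $1\leq k<\ell<n$. Every irreducible component of $\PCL^i_\cV$ of codimension one in $\Gr(\ell,n)$ has conormal rank at most $\min(k,n-\ell)$.
\end{theorem}

The second and harder result is the converse. The bounds on $i$ below are a hypothesis in \cite{Pratt}, and here they are part of the conclusion.

\begin{theorem}\label{thm:main}
Let $\cH\subset\Gr(\ell,n)$ be an irreducible hypersurface of conormal rank $k<\ell$, and put $\cV=\cV_\cH$. Then $\cV$ is irreducible and $\cH=\CL^i_\cV$. Moreover $\ell\leq n-k$ and $0\leq i\leq k(\ell-k)$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{Pratt} follows the symplectic route of \cite{gkz}. It pulls back the tautological one-form along a reduction map, estimates the fibers of that map to obtain a Lagrangian image, invokes the classification of conic Lagrangian subvarieties, and ends by comparing dimensions in the cotangent bundle. We need none of these steps. We use a single lemma: along a family of flags $L\subset Q$, a matrix which is a covector at both $L$ and $Q$ is conormal to the locus swept out by $L$ if and only if it is conormal to the locus swept out by $Q$. One implication gives $\cH\subset\CL^i_\cV$. The other gives $\CL^i_\cV\neq\Gr(\ell,n)$. Since $\CL^i_\cV$ is irreducible and $\cH$ is a hypersurface, the two are equal.

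The ingredients have precedents. The matrix form of covectors is the standard moment map description \cite{ChrissGinzburg}. Chaput used that description, with a Lagrangian argument, to prove a biduality theorem which corresponds to the extreme case $\ell=n-k$ \cite{Chaput}. Our lemma is modeled on the classical tangent space argument for projective biduality. Its implication from $L$ to $Q$ is the computation in \cite[Lemma 5.2]{Pratt}, and Kohn and Mathews apply tangent spaces of flag varieties to graphs of rational maps in a similar way \cite[Section 2]{KohnMathews}. The irreducibility argument is that of \cite[Theorem 4.6]{Pratt}, repeated here in full. Our contribution is the observation that this one computation, read in both directions, already proves Theorem \ref{thm:main}.

Section \ref{sec:conormal} contains the lemma, and Section \ref{sec:disc} applies it to the discriminant. Theorem \ref{thm:rank} is proved in Section \ref{sec:rank}. Theorem \ref{thm:main} is proved in Section \ref{sec:recovery}, using only Lemma \ref{lem:transfer} and Proposition \ref{prop:disc}.

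\section{Conormal vectors along families of flags}\label{sec:conormal}

This section compares conormal vectors on two different Grassmannians. A statement holds at a \emph{general} point if it holds on a dense Zariski open set. The one outside result we need is generic smoothness \cite[III.10.4 and III.10.5]{Hartshorne}: if $f\colon Z\to Y$ is a dominant morphism of irreducible complex varieties, then for general $z\in Z$ the points $z$ and $f(z)$ are regular and $df_z\colon T_zZ\to T_{f(z)}Y$ is surjective.

An $n\times n$ matrix $X$ defines a tangent vector $X_W\in\Hom(W,\bC^n/W)$ at every point $W$ of every Grassmannian, namely the velocity of $e^{tX}W$ at $t=0$. It sends $w$ to $Xw \bmod W$. The value of a covector $A$ at $W$ on this vector is the trace of $AX|_W\colon W\to W$. Since $AX$ has image in $W$, we get
\begin{equation}\label{eq:trace}
\langle A,X_W\rangle=\tr(AX).
\end{equation}
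The right side does not involve $W$, and this is the reason for the following lemma.

\begin{lemma}\label{lem:transfer}
Let $Z$ be an irreducible variety with a morphism to the flag variety $\Fl(k,\ell,n)$. Let $\cW\subset\Gr(k,n)$ and $\cY\subset\Gr(\ell,n)$ be the closures of the two images of $Z$, and let $L\subset Q$ be the flag at a general point $z\in Z$. Then $L\in\cW_{\rm reg}$ and $Q\in\cY_{\rm reg}$, and every matrix $A$ with $\im A\subset L\subset Q\subset\ker A$ satisfies
\[
A\text{ is conormal to $\cW$ at $L$}\quad\Longleftrightarrow\quad A\text{ is conormal to $\cY$ at $Q$}.
\]
\end{lemma}

\begin{proof}
By generic smoothness, $L$ and $Q$ are regular points and $T_zZ$ surjects onto each of $T_L\cW$ and $T_Q\cY$. The group $\GL_n$ acts transitively on flags, so the image of any vector of $T_zZ$ in $T_{(L,Q)}\Fl(k,\ell,n)$ has the form $(X_L,X_Q)$ for a single matrix $X$. By \eqref{eq:trace} we have $\langle A,X_L\rangle=\langle A,X_Q\rangle$. Hence $A$ annihilates $T_L\cW$ if and only if it annihilates $T_Q\cY$.
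\end{proof}

We also fix notation for an irreducible hypersurface $\cH\subset\Gr(\ell,n)$. At a regular point $Q$, its conormal line is spanned by a nonzero matrix $A_Q$, which can locally be chosen as a regular function of $Q$. The rank of $A_Q$ therefore takes its maximum value $\crk\cH$ on a dense open set $\cH^\circ\subset\cH_{\rm reg}$, and
\[
\gamma\colon\cH^\circ\to\Gr(\crk\cH,n),\qquad Q\mapsto\im A_Q
\]
is a morphism. The closure of its image is $\cV_\cH$, which is thus irreducible.

\section{The discriminantal locus}\label{sec:disc}

Our first use of Lemma \ref{lem:transfer} shows that $\CL^i_\cV$ never fills the Grassmannian. The notation is that of Definition \ref{def:loci}.

\begin{proposition}\label{prop:disc}
Suppose that $I_\cV$ is nonempty. Then $I_\cV$ is irreducible and dominates $\cV$, and for general $(L,A,Q)\in I_\cV$ the matrix $A$ is conormal to $\CL^i_\cV$ at $Q$. In particular, $\CL^i_\cV$ is an irreducible proper subvariety of $\Gr(\ell,n)$.
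\end{proposition}

\begin{proof}
Covectors on $\Gr(k,n)$ have rank at most $k$. So the pairs $(L,A)$ with $\rk A=k$ form a nonempty open subset of the conormal bundle of $\cV_{\rm reg}$, which is irreducible. Over this subset, $I_\cV$ is the Grassmann bundle of $(\ell-k)$-planes $Q/L$ in $\ker A/L$. Thus $I_\cV$ is irreducible and dominates $\cV$. Lemma \ref{lem:transfer} with $Z=I_\cV$ now shows that $A$ is conormal to $\CL^i_\cV$ at $Q$ for a general triple. As $A\neq0$, the locus $\CL^i_\cV$ is not all of $\Gr(\ell,n)$.
\end{proof}

\begin{remark}[Comparison of definitions]\label{rmk:dictionary}
In \cite[Definition 4.2]{Pratt}, one takes the covectors $(A,B)$ conormal to $\Fl(k,\ell,n)$ in $\Gr(k,n)\times\Gr(\ell,n)$ at a flag $(L,Q)$, such that $A$ has rank $k$ and is conormal to $\cV$ at $L$. The discriminantal locus is the projection to $\Gr(\ell,n)$ of the closure of this set. By \eqref{eq:trace}, a covector $(A,B)$ is conormal to the flag variety exactly when $\tr((A+B)X)=0$ for all $X$, that is, when $B=-A$. So the set in question is $I_\cV$.

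In \cite[Definition 6.1]{Pratt}, the \emph{conormal reduction} $\Lambda_\cY\subset T^*\Gr(k,n)$ is the closure of the set of pairs $(\im A,A)$, with $A$ as in Definition \ref{def:rank}. The variety in \cite[Theorem 1.6]{Pratt} is its projection $\pi(\Lambda_\cY)$ to $\Gr(k,n)$.

In both cases, we have merely projected before taking the closure. The order does not matter: a closed conic subset of a vector bundle has closed image in the base (its intersection with the zero section), and the flag variety is projective. Hence the two versions of $\CL^i_\cV$ coincide, and $\pi(\Lambda_\cY)=\cV_\cY$.
\end{remark}

\section{The rank bound}\label{sec:rank}

Next we apply Lemma \ref{lem:transfer} to a family of non-transverse intersections. This is the argument of \cite[Section 5]{Pratt} in matrix form.

\begin{reprank}
Let $\cV\subset\Gr(k,n)$ be irreducible, with $1\leq k<\ell<n$. Every irreducible component of $\PCL^i_\cV$ of codimension one in $\Gr(\ell,n)$ has conormal rank at most $\min(k,n-\ell)$.
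\end{reprank}

\begin{proof}
Let $\cH$ be such a component. The flags $(L,Q)$ for which $\Gr(k,Q)$ meets $\cV$ non-transversely at $L\in\cV_{\rm reg}$ form a locally closed set. Choose an irreducible component $Z$ of this set whose image is dense in $\cH$, and let $\cW\subset\cV$ be the closure of its image in $\Gr(k,n)$.

Let $(L,Q)\in Z$ be general. By non-transversality, some covector $A\neq0$ at $L$ annihilates both $T_L\cV$ and $T_L\Gr(k,Q)=\Hom(L,Q/L)$. The first condition makes $A$ conormal to $\cW$, since $T_L\cW\subset T_L\cV$. The second says that $Q\subset\ker A$. By Lemma \ref{lem:transfer}, $A$ spans the conormal line of $\cH$ at $Q$, and $Q\in\cH^\circ$ by generality. From $\im A\subset L$ and $Q\subset\ker A$ we conclude that $\crk\cH=\rk A\leq\min(k,n-\ell)$.
\end{proof}

\section{Reconstructing the variety from the hypersurface}\label{sec:recovery}

So far Lemma \ref{lem:transfer} has carried conormal vectors from $\Gr(k,n)$ to $\Gr(\ell,n)$. Carrying them the other way proves the main theorem.

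\begin{repmain}
Let $\cH\subset\Gr(\ell,n)$ be an irreducible hypersurface of conormal rank $k<\ell$, and put $\cV=\cV_\cH$. Then $\cV$ is irreducible and $\cH=\CL^i_\cV$. Moreover $\ell\leq n-k$ and $0\leq i\leq k(\ell-k)$.
\end{repmain}

\begin{proof}
We have seen that $\cV=\overline{\gamma(\cH^\circ)}$ is irreducible. Apply Lemma \ref{lem:transfer} to $Z=\cH^\circ$ with the flags $\gamma(Q)\subset Q$. The matrix $A_Q$ is conormal to $\cH$ at $Q$, so for general $Q$ it is conormal to $\cV$ at the regular point $\gamma(Q)$. This says that $(\gamma(Q),A_Q,Q)\in I_\cV$. Hence $I_\cV$ is nonempty and $\cH\subset\CL^i_\cV$. By Proposition \ref{prop:disc}, $\CL^i_\cV$ is an irreducible proper subvariety of $\Gr(\ell,n)$. It contains the hypersurface $\cH$, so it equals $\cH$.

It remains to check the bounds. The inclusion $Q\subset\ker A_Q$ gives $\ell\leq n-k$. Since $\cV$ has a nonzero conormal vector, $\dim\cV\leq k(n-k)-1$, which means $i\leq k(\ell-k)$. The fiber $\gamma^{-1}(L)$ consists of $\ell$-planes containing $L$, so it has dimension at most $(\ell-k)(n-\ell)$. Therefore
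\[
\dim\cV\ \geq\ \ell(n-\ell)-1-(\ell-k)(n-\ell)\ =\ k(n-\ell)-1,
\]
which means $i\geq0$.
\end{proof}

The companion statement, that a Chow--Lam discriminant has rank exactly $k$ and determines its variety \cite[Theorems 5.6 and 6.4]{Pratt}, follows as quickly.

\begin{theorem}\label{thm:converse}
Let $\cV\subset\Gr(k,n)$ be irreducible, and suppose that $\cH=\CL^i_\cV$ is a hypersurface in $\Gr(\ell,n)$. Then $\crk\cH=k$ and $\cV_\cH=\cV$.
\end{theorem}

\begin{proof}
For general $(L,A,Q)\in I_\cV$ we have $Q\in\cH^\circ$, and $A$ is a nonzero multiple of $A_Q$ by Proposition \ref{prop:disc}. So $\crk\cH=\rk A=k$ and $\gamma(Q)=\im A=L$. These points $Q$ are dense in $\cH^\circ$ and these points $L$ are dense in $\cV$. Thus $\overline{\gamma(\cH^\circ)}=\cV$.
\end{proof}

We end with a supplement which is not needed above. At the cost of one dimension count, the proof of Theorem \ref{thm:main} works in any codimension. This recovers the description of the conormal reduction in \cite[Proposition 6.3]{Pratt}. For $k=1$, the first assertion is due to Kohn and Mathews \cite[Theorem 1]{KohnMathews}.

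\begin{proposition}
Let $\cY\subset\Gr(\ell,n)$ be irreducible of conormal rank $k$, with $1\leq k<\ell$, and put $\cV=\cV_\cY$. Then $\cY$ is the locus $\CL^i_\cV$ of Definition \ref{def:loci}, where $i$ may now be negative, and $\Lambda_\cY$ is the closure of the conormal bundle of $\cV_{\rm reg}$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of pairs $(Q,A)$ with $\rk A=k$ in the conormal bundle of $\cY_{\rm reg}$. It is a nonempty open subset, hence irreducible of dimension $\ell(n-\ell)$. In particular $\cV$ is irreducible. By Lemma \ref{lem:transfer}, applied to the flags $\im A\subset Q$, the injective morphism $(Q,A)\mapsto(\im A,A,Q)$ sends a dense open subset of $Z$ into $I_\cV$. By the proof of Proposition \ref{prop:disc}, $I_\cV$ is irreducible of dimension
\[
k(n-k)+(\ell-k)(n-k-\ell)=\ell(n-\ell).
\]
So the image is dense in $I_\cV$. Projecting to $Q$ and to $(L,A)$, and taking closures, gives the two assertions.
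\end{proof}

\subsection*{LLM Use}
This note was written by Claude, a language model. No proof depends on a computer calculation.

\end{document}
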